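\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Nat}{\mathbb N}
\newcommand{\mso}{\textup{\textsc{mso}}\xspace}
\newcommand{\msou}{\textup{\textsc{mso+u}}\xspace}
\newcommand{\amso}{\textup{\textsc{amso}}\xspace}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bnd}{\mathsf{bounded}}
\newcommand{\sel}{\mathsf{selector}}
\newcommand{\link}{\mathsf{link}}
\begin{document}

\title{A short proof that the \msou theory of $(\Nat,<)$ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boja\'nczyk, Parys and Toru\'nczyk proved that monadic second-order logic with the unbounding quantifier is undecidable on infinite words. We give a simpler proof, by a direct reduction from Post's correspondence problem. It rests on two short lemmas, and needs neither a comparison of dimensions nor a simulation of counters. A small variation of the proof shows that asymptotic monadic second-order logic is undecidable as well.
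\end{abstract}

\section{Introduction}

Monadic second-order logic (\mso) is decidable over $(\Nat,\le)$, by B\"uchi's theorem~\cite{Buc62}. The logic \msou has one more quantifier: the formula
\[
  \mathsf U X.\ \varphi(X)
\]
is true when the finite sets $X$ satisfying $\varphi$ have no common bound on their size. The purpose of this paper is to give a short proof of the following theorem of Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16}.

\begin{theorem}\label{thm:main}
No algorithm decides whether a given sentence of \msou is true in $(\Nat,\le)$.
\end{theorem}

To verify a solution of Post's correspondence problem, one has to match the positions of two copies of a word. We do this by giving equal numerical weights to positions that should be matched. The logic cannot test two weights for equality, but it can test whether two sequences of weights are bounded on the same sets of indices. We therefore repeat the solution infinitely often, once for each choice of weights. Whenever two sequences pass the test, there is a repetition in which distinct weights are so far apart that the two sequences must have equal values. One such repetition turns out to be enough.

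\paragraph*{Background.}
The logic goes back to Boja\'nczyk~\cite{Boj04}, and decidable fragments on infinite words were found in~\cite{BC06,Boj11}. Undecidability was first obtained for infinite trees, under a set-theoretic assumption~\cite{BGMS14}, and then for words in~\cite{BPT16}.

The proof in~\cite{BPT16} is, to our knowledge, the only earlier proof of Theorem~\ref{thm:main}. It has four steps. An induction on the dimension shows that boundedness properties distinguish sequences of vectors of different dimensions. Quantification over coordinatewise smaller sequences turns this into a formula comparing dimensions. Comparison of alternating subsequences then expresses that a dimension is eventually constant. Finally, eventually constant degrees in sequences of trees of depth four serve as the counters of a Minsky machine. The lemmas about dimension are reused in later undecidability proofs~\cite{BDGPS20,BKS19}.

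The present proof dispenses with these four steps, but it borrows several ideas. From~\cite{BPT16} come asymptotic equivalence, the use of a sequence that enumerates $\Nat^m$, and condition~(b) below, which is a two-sided form of their asymptotic mix. Encoding Post's problem by tagging matched positions with equal values is a standard technique for words over infinite alphabets~\cite{NSV04,BDMSS11}. The function $\alpha$ in Lemma~\ref{lem:complete} is a correction function, as in Colcombet's theory of cost functions~\cite{Col09}. What is new is condition~(c), which allows asymptotic equivalence to take the place of equality of tags. The only results that we use without proof are the undecidability of Post's problem and the translation of $\omega$-regular expressions into \mso.

\section{Weighted sequences}\label{sec:sequences}

Consider finite words over $\Sigma=\{A,B,a,b\}$. A position is \emph{upper} if its label is $A$ or $B$, and \emph{lower} otherwise. A word is \emph{balanced} if its upper positions and its lower positions spell the same word, up to case. For example, $ABaAba$ is balanced.

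An \emph{edge} in a word is a pair $(x,y)$ of an upper position $x$ and a lower position $y$. Two edges $(x,y)$ and $(x',y')$, possibly equal, \emph{agree} if each of them joins $A$ with $a$ or $B$ with $b$, and $x,x'$ stand in the same relation ($<$, $=$ or $>$) as $y,y'$. Observe that
\begin{itemize}
\item[$(*)$] if a set of edges covers all positions of a word, and any two of its edges agree, then the word is balanced.
\end{itemize}
Indeed, such a set is an increasing bijection from the upper positions to the lower positions, and it preserves letters up to case.

A \emph{weighted sequence} is an infinite sequence $w_0,w_1,\ldots$ of nonempty words over $\Sigma$, in which each position $x$ of each word has a weight $\wt(x)\in\Nat$. Positions in different terms of the sequence are regarded as distinct. A \emph{selector} is a sequence $x_0,x_1,\ldots$ where $x_n$ is a position of $w_n$. A \emph{link} is a sequence $(x_0,y_0),(x_1,y_1),\ldots$ where $(x_n,y_n)$ is an edge of $w_n$, and the weights of the two endpoints are \emph{asymptotically equivalent}: for every $I\subseteq\Nat$,
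\[
  \{\wt(x_n): n\in I\}\text{ is bounded}
  \quad\iff\quad
  \{\wt(y_n): n\in I\}\text{ is bounded}.
\]
Call a weighted sequence a \emph{certificate} if
\begin{enumerate}[(a)]
\item the words $w_n$ have bounded length;
\item for every selector, there is a link whose edges cover all selected positions;
\item for every two links, there is some $n$ such that their $n$-th edges agree.
\end{enumerate}

\begin{lemma}\label{lem:complete}
If $w$ is a nonempty balanced word, then the sequence $w,w,\ldots$ can be given weights that make it a certificate.
\end{lemma}

\begin{proof}
Let $w$ have $m$ upper and $m$ lower positions. Call the $i$-th upper position and the $i$-th lower position the \emph{twins of rank $i$}. Use one copy of $w$ for each vector $(k_1,\ldots,k_m)\in\Nat^m$, and in that copy give weight $k_i$ to both twins of rank $i$, like this:
\[
  \begin{array}{cccccc}
    A   & B   & a   & A   & b   & a\\
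    k_1 & k_2 & k_1 & k_3 & k_2 & k_3
  \end{array}
\]
Condition~(a) is clear. For~(b), join each selected position to its twin.

For~(c), fix two links. Given $k\in\Nat$, consider those of their edges that have an endpoint of weight at most $k$. By the definition of a link, the other endpoints of these edges have bounded weights. Let $\alpha(k)\ge k$ be a bound. Now look at the copy of $w$ whose vector is given by
\[
  k_1=0,\qquad k_{i+1}=\alpha(k_i)+1 .
\]
For $i<j$ we have $k_j\ge k_{i+1}>\alpha(k_i)$, so in this copy neither link joins positions of different ranks. Thus both links join twins there. Since $w$ is balanced, any two edges that join twins agree.
\end{proof}

\begin{lemma}\label{lem:sound}
Every certificate contains a balanced word.
\end{lemma}

\begin{proof}
Let $d$ bound the lengths of the words. For $i=1,\ldots,d$, let $L_i$ be a link given by~(b) for the selector that takes the $i$-th position of each word, or the last position if the word is too short. If $x$ is the $i$-th position of $w_n$, define $e(x)$ to be the edge of $L_i$ in $w_n$. Then
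\begin{itemize}
\item[$(\dagger)$] every position $x$ is an endpoint of $e(x)$, and for every selector $x_0,x_1,\ldots$ the sequence $e(x_0),e(x_1),\ldots$ is a link.
\end{itemize}
To see the second claim, split $\Nat$ into $d$ parts so that this sequence coincides with $L_i$ on the $i$-th part. A sequence of weights is bounded on a set $I$ exactly when it is bounded on the intersection of $I$ with each of the $d$ parts, so the claim follows from the fact that each $L_i$ is a link.

Suppose that no $w_n$ is balanced. The edges $e(x)$ cover all positions, so by~$(*)$ each $w_n$ has positions $x_n$ and $x'_n$ such that $e(x_n)$ and $e(x'_n)$ do not agree. By~$(\dagger)$, the sequences $e(x_0),e(x_1),\ldots$ and $e(x'_0),e(x'_1),\ldots$ are links. They violate~(c).
\end{proof}

\section{Encoding Post's correspondence problem}

An instance of Post's correspondence problem is a list $(u_1,v_1),\ldots,(u_p,v_p)$ of pairs of nonempty words over $\{a,b\}$. A solution is a nonempty sequence of indices $i_1,\ldots,i_\ell$ such that $u_{i_1}\cdots u_{i_\ell}=v_{i_1}\cdots v_{i_\ell}$. The existence of a solution is undecidable~\cite{Pos46}. Write $U_i$ for the word $u_i$ in capital letters, and consider the regular language
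\[
  K=(U_1v_1+\cdots+U_pv_p)^+ .
\]
The instance has a solution if and only if $K$ contains a balanced word. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this happens if and only if there is a certificate all of whose words belong to $K$.

It remains to say this in \msou. The \emph{code} of a weighted sequence is the infinite word obtained from $\#w_0\#w_1\cdots$ by inserting $\wt(x)$ copies of a new letter $0$ directly after each position $x$ of each $w_n$. For example, the word $ABa$ with weights $2,0,3$ contributes $\#A00Ba000$.

\begin{lemma}\label{lem:formula}
Given an instance of Post's problem, one can compute a formula of \msou that defines the codes of the certificates all of whose words belong to $K$.
\end{lemma}

\begin{proof}
Let $K'$ be obtained from the expression for $K$ by replacing each letter $c$ with $c0^*$. The codes of weighted sequences of words from $K$ form the language $(\#K')^\omega$. Like every $\omega$-regular expression, this one translates effectively into \mso, by guessing an accepting run of an automaton~\cite{Buc62}. We add conjuncts for conditions (a)--(c).

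Identify the positions of the words $w_n$ with the positions of the code that have labels in $\Sigma$. Write $x\sim y$ if $x$ and $y$ are two such positions with no $\#$ between them. This relation is first-order definable, and condition~(a) is
\[
  \neg\,\mathsf U X.\ \forall x,y\in X.\ x\sim y .
\]
The weights of the positions in a set $X$ are bounded exactly when the following formula $\bnd(X)$ holds:
\[
  \neg\,\mathsf U Z.\ \exists x\in X.\ \forall z\in Z.\
  \bigl(x<z\ \wedge\ \text{all $y$ with $x<y\le z$ have label $0$}\bigr).
\]

A selector is represented by a set consisting of one position from each class of $\sim$, which is a first-order property $\sel(X)$. A link is represented by two selectors $X$ and $Y$, consisting of upper and lower positions respectively, such that
\[
  \bnd(X_0)\leftrightarrow\bnd(Y_0)
\]
holds for all $X_0\subseteq X$ and $Y_0\subseteq Y$ that meet the same classes of $\sim$. This is a formula $\link(X,Y)$ of \msou. Condition~(b) is
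\[
  \forall S.\ \bigl(\sel(S)\to\exists X,Y.\ (\link(X,Y)\wedge S\subseteq X\cup Y)\bigr).
\]
Condition~(c) says that whenever $\link(X,Y)$ and $\link(X',Y')$ hold, there are $x\in X$, $y\in Y$, $x'\in X'$ and $y'\in Y'$, all in one class of $\sim$, such that $(x,y)$ and $(x',y')$ agree. Agreement mentions only labels and order, so this too is a formula of \msou.
\end{proof}

The formula from Lemma~\ref{lem:formula} has a model if and only if the instance has a solution. Replace its six letter predicates by existentially quantified sets that partition $\Nat$. The resulting sentence is true in $(\Nat,\le)$ if and only if the instance has a solution. This completes the proof of Theorem~\ref{thm:main}.

\paragraph*{Asymptotic \mso.}
We end with a by-product, which is not needed for Theorem~\ref{thm:main}. The logic \amso of Blumensath, Carton and Colcombet~\cite{BCC14} speaks about infinite words whose positions carry weights in $\Nat$. It extends \mso with quantified number variables $r$ and atomic formulas $\wt(x)\le r$. Within the scope of the quantifier binding $r$, such an atom must occur positively if the quantifier is existential, and negatively if it is universal. A decidable fragment is given in~\cite{BCP16}; we are not aware of an earlier result settling the full logic.

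\begin{corollary}
Satisfiability of \amso on weighted infinite words is undecidable.
\end{corollary}

\begin{proof}
Represent a weighted sequence by $\#w_0\#w_1\cdots\in(\#K)^\omega$, with its own weights and with arbitrary weights on the separators. Boundedness is now $\exists r\,\forall x\in X.\ \wt(x)\le r$, so~(c) is expressible as before. Replace~(a) and~(b) by the following \amso condition: $\forall s\,\exists r\,\forall s'\,\exists r'$, every $\Sigma$-labelled position $x$ with $\wt(x)\le s'$ forms an edge, in some order, with a position $y\sim x$ such that
\[
  \wt(y)\le r'\ \wedge\ \bigl(\wt(y)\le s\to\wt(x)\le r\bigr).
\]
The sequence built in Lemma~\ref{lem:complete} satisfies it: take $r=s$, $r'=s'$, and let $y$ be the twin of $x$.

Lemma~\ref{lem:sound} used~(a) and~(b) only to obtain~$(\dagger)$, so it suffices to derive~$(\dagger)$ from the new condition. Fix witnessing functions $r(s)$ and $r'(s,s')$. Let $\sigma(k)$ be the largest $s\le k$ with $r(s)<k$, or $0$ if there is none. Then $\sigma$ tends to infinity. For a position $x$ of weight $k$, the condition with $s=\sigma(k)$ and $s'=k$ gives a position $y$ with
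\[
  \sigma(k)\le\wt(y)\le r'(\sigma(k),k).
\]
Let $e(x)$ be the edge formed by $x$ and $y$. A bound on the weight of either endpoint of $e(x)$ yields a bound on the weight of the other, independently of $x$. This proves~$(\dagger)$.
\end{proof}

\begin{thebibliography}{BDMSS11}

\bibitem[BC06]{BC06}
M.~Boja\'nczyk and T.~Colcombet.
Bounds in $\omega$-regularity.
In \emph{LICS}, 2006.

\bibitem[BCC14]{BCC14}
A.~Blumensath, O.~Carton, and T.~Colcombet.
Asymptotic monadic second-order logic.
In \emph{MFCS}, 2014.

\bibitem[BCP16]{BCP16}
A.~Blumensath, T.~Colcombet, and P.~Parys.
On a fragment of AMSO and tiling systems.
In \emph{STACS}, LIPIcs 47, article 19, 2016.

\bibitem[BDGPS20]{BDGPS20}
M.~Boja\'nczyk, L.~Daviaud, B.~Guillon, V.~Penelle, and A.~V. Sreejith.
Undecidability of a weak version of MSO+U.
\emph{Logical Methods in Computer Science}, 16(1):12:1--12:15, 2020.

\bibitem[BDMSS11]{BDMSS11}
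M.~Boja\'nczyk, C.~David, A.~Muscholl, T.~Schwentick, and L.~Segoufin.
Two-variable logic on data words.
\emph{ACM Transactions on Computational Logic}, 12(4), 2011.

\bibitem[BGMS14]{BGMS14}
M.~Boja\'nczyk, T.~Gogacz, H.~Michalewski, and M.~Skrzypczak.
On the decidability of MSO+U on infinite trees.
In \emph{ICALP}, 2014.

\bibitem[BKS19]{BKS19}
M.~Boja\'nczyk, E.~Kelmendi, and M.~Skrzypczak.
MSO+$\nabla$ is undecidable.
In \emph{LICS}, 2019. arXiv:1901.06900.

\bibitem[Boj04]{Boj04}
M.~Boja\'nczyk.
A bounding quantifier.
In \emph{CSL}, 2004.

\bibitem[Boj11]{Boj11}
M.~Boja\'nczyk.
Weak MSO with the unbounding quantifier.
\emph{Theory of Computing Systems}, 48(3), 2011.

\bibitem[BPT16]{BPT16}
M.~Boja\'nczyk, P.~Parys, and S.~Toru\'nczyk.
The MSO+U theory of $(\Nat,<)$ is undecidable.
In \emph{STACS}, LIPIcs 47, pages 21:1--21:8, 2016. arXiv:1502.04578.

\bibitem[B\"uc62]{Buc62}
J.~R. B\"uchi.
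On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem[Col09]{Col09}
T.~Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{ICALP}, 2009.

\bibitem[NSV04]{NSV04}
F.~Neven, T.~Schwentick, and V.~Vianu.
Finite state machines for strings over infinite alphabets.
\emph{ACM Transactions on Computational Logic}, 5(3), 2004.

\bibitem[Pos46]{Pos46}
E.~L. Post.
A variant of a recursively unsolvable problem.
\emph{Bulletin of the American Mathematical Society}, 52:264--268, 1946.

\end{thebibliography}
\end{document}
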